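\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Multi-chaos from Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Yorke showed that certain partially hyperbolic maps of the two-torus have dense saddles and dense repellers, provided they have one saddle, one repeller and a quasiperiodic curve. They conjectured that such ``multi-chaos'' almost always occurs when a chaotic set contains periodic orbits of two unstable dimensions. We prove the conjecture for their class of maps, the chaotic set being the torus, and we need none of the three hypotheses. In every $C^r$ topology with $r\ge2$, outside a shy and nowhere dense set, a map of this class is multi-chaotic if and only if it has a dense trajectory. Exceptional maps do exist. For $C^1$ maps with a quasiperiodic curve we determine exactly when multi-chaos occurs.
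\end{abstract}

\section{Introduction}

A dense trajectory comes close to every saddle and every repeller of a map. It is natural to expect that both kinds of periodic points are then found everywhere. We show that, for a class of torus maps, this expectation is correct with probability one.

\head{Chaos and multi-chaos.} We use the terminology of Das and Yorke \cite{DY}, always for the whole torus. A map $F:\T\to\T$ is \textbf{transitive} if it has a dense forward trajectory, and \textbf{chaotic} if in addition its periodic points are dense. A chaotic map has \textbf{unstable dimension variability} (UDV) if it has a periodic saddle and a periodic repeller, both hyperbolic. It is \textbf{multi-chaotic} if the saddles are dense and the repellers are dense.

\head{The theorem and the conjecture of Das and Yorke.} Write $F(z)=Mz+G(z)\bmod 1$, with $M$ an integer matrix and $G$ periodic. The main theorem of \cite{DY} says that a $C^1$ local diffeomorphism with an invariant expanding cone is multi-chaotic under the following hypotheses.

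\smallskip\noindent
$(E_M)$: the eigenvalues of $M$ are $1$ and an integer $m$ with $|m|>1$.\\
$(E_{\mathcal{PR}})$: there are a periodic saddle and a periodic repeller.\\
$(E_{QuasiP})$: some iterate of $F$ is conjugate to an irrational rotation on a closed curve.

\smallskip
The last hypothesis is the restrictive one, since generic maps have no such curve. The same paper conjectures that almost every UDV map is multi-chaotic.

\head{Almost every.} These words refer to prevalence \cite{HSY}. A Borel subset of a complete metric vector space is \textbf{shy} if some compactly supported probability measure gives measure zero to all its translates. Subsets of such sets are also called shy. Shy sets have empty interior, and countable unions of shy sets are shy. A property holds for \textbf{almost every} map if it fails only on a shy set.

\head{Two examples.} Here is a special case of our main result, Theorem \ref{main}.

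\medskip\noindent\textbf{Example A.} \emph{Assume $(E_M)$ and let $2\le r\le\infty$. There is $\delta(M)>0$ such that, for almost every $C^r$ function $G$ with $\|DG\|<\delta(M)$, the map $M+G$ is multi-chaotic as soon as it is transitive.}

\medskip
One cannot replace ``almost every'' by ``every'', even when a saddle and a repeller are present. The next example is a variant of Kan's map \cite{Kan}. Let $\varphi_s$ be the flow of $\dot y=\frac1{2\pi}\sin 2\pi y$.

\medskip\noindent\textbf{Example B.} \emph{For small $\epsilon>0$, the analytic map
\[F(x,y)=\big(2x,\ \varphi_{\epsilon\sin2\pi x}(y)+\tfrac12\big)\bmod1\]
is chaotic and has UDV, but all its hyperbolic periodic points lie on the circles $y=0$ and $y=\frac12$.}

\head{Earlier work.} Homburg \cite{Ho} found open sets of mixing skew products in this class, and Saiki, Takahasi and Yorke \cite{STY} gave piecewise linear multi-chaotic models. Kleptsyn, Kudryashov and Okunev \cite{KKO} proved that an open and dense set of $C^r$ iterated function systems on the circle either have an absorbing domain or are minimal in both time directions. Okunev \cite{Ok} studied generic circle extensions of Anosov diffeomorphisms.

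For partially hyperbolic diffeomorphisms with one-dimensional center, Crovisier and Potrie \cite{CP} recently showed that a $C^1$-open and dense set of maps either have a trapping region, or are transitive Anosov, or have minimal strong foliations. They ask what happens in the $C^r$ topology. Their proof uses a criterion of Avila, Crovisier and Wilkinson \cite{ACW}, which assumes center expansion somewhere on every unstable leaf. We make no assumption of that kind.

These results concern examples or topologically large sets of maps. Tsujii \cite{Ts} studied typical partially hyperbolic surface endomorphisms in a measure-theoretic sense, but his subject is physical measures.

\head{The mechanism.} Suppose that the unstable manifold of a suitable saddle is not dense. Transitivity then forces the sums of center derivatives along it to be unbounded. We turn these sums into a horseshoe whose center contraction rates add up to more than $1$. Almost every such horseshoe acts as a blender in the sense of \cite{BD}, and this makes the unstable manifold dense after all. Repellers are handled by reversing time.

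Three ingredients are borrowed: Schwartz's distortion argument \cite{Sch}, the invariance principle of Avila and Viana \cite{AV}, and the two-stage random perturbation of Moreira and Yoccoz \cite{MY}. Moreira and Silva \cite{MS} adapted the last one to perturb horseshoes of large dimension into blenders. We need, and prove, a version in which the random perturbation does not depend on the map being perturbed.

\head{What remains open.} We do not treat chaotic sets smaller than the torus, other homotopy classes or higher dimensions, so the conjecture in its full generality is not settled. The ``almost every'' statement is not proved for $r=1$. Nor do we know whether almost every map without a trapping region is transitive; compare the last question in \cite[Section 3]{KKO}. Corollary \ref{generic} gives the residual version of that statement.

\section{A theorem obtaining multi-chaos from transitivity}

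Fix $M$ satisfying $(E_M)$. Choose linear coordinates $(x,y)$ in which $M=\operatorname{diag}(m,1)$ and the lattice $\mathcal Z$ is generated by $e=(0,1)$ and a vector $(1,\beta)$. The letter $F$ also denotes the lift $M+G$.

\head{Invariant expanding cones.} We assume only the first two of the three cone conditions in \cite{DY}.

\smallskip\noindent
$(E_{cone})$: there are $K>1$ and $\alpha>0$ such that, whenever $v\neq0$ and $|v_y|\le\alpha|v_x|$, the vector $v'=DF(z)v$ satisfies $|v'_y|<\alpha|v'_x|$ and $|v'_x|>K|v_x|$.

\smallskip
Let $\E^r$ be the open set of $C^r$ local diffeomorphisms $M+G$ that satisfy $(E_{cone})$.

\begin{theorem}[Main theorem]\label{main}
Let $2\le r\le\infty$. The maps in $\E^r$ that are transitive but not multi-chaotic form a shy and nowhere dense set.
\end{theorem}

Transitivity is part of the definition of multi-chaos, so it cannot be weakened. Example A follows at once, since $M\in\E^1$ and $\E^1$ is open.

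The next result contains the theorem of \cite{DY}. A \textbf{skew rotation} is a map $(x,y)\mapsto(mx,y+g(x))$ of the standard torus, with $g:S^1\to S^1$ continuous. It has no isolated periodic point of any given period.

\begin{theorem}\label{quasi}
A map $F\in\E^1$ satisfying $(E_{QuasiP})$ is multi-chaotic if and only if it is not conjugate to a skew rotation.
\end{theorem}

A \textbf{trapping region} is an open set $V\ne\emptyset,\T$ with $F(\overline V)\subset V$.

\begin{corollary}\label{generic}
Let $2\le r\le\infty$. Every map in a residual subset of $\E^r$ either has a trapping region or is multi-chaotic.
\end{corollary}

\head{Skew coordinates.} We recall the geometry of a map $F\in\E^1$; see \cite[Section 4]{DY}. We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

A \textbf{horizontal curve} is a $C^1$ graph over the whole $x$-axis with slope at most $\alpha$ in absolute value. The lift $F$ is a diffeomorphism of the plane. It maps horizontal curves to horizontal curves and preserves the relations ``above'' and ``below''. Put
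\[\Phi(z)=\lim_{n\to\infty} m^{-n}x(F^nz).\]
The convergence is exponential. Hence $\Phi$ is H\"older in $z$, and also in $F$ for the $C^0$ distance, locally uniformly in $\E^1$. We have $\Phi\circ F=m\Phi$, and $\Phi$ maps each horizontal curve homeomorphically onto $\R$.

The level sets of $\Phi$ are the \textbf{fibers}. Their secants never enter the cone under iteration, so they are $C^1$ graphs over $y$, tangent to the unique direction $E^c$ with this property. In the coordinates $(\theta,y)$, where $\theta=\Phi$, the map is a skew product $(m\theta,f_\theta(y))$ with $f_\theta'>0$. For $n\in\mathbb Z$, let $D_n(z)$ be the derivative of $F^n$ along the fiber at $z$.

We use three standard consequences of $(E_{cone})$.
\begin{itemize}
\item $DF$ contracts directions inside the cone, and $DF^{-1}$ contracts directions outside it, by a factor $\kappa<1$ in the respective Hilbert metrics.
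\item $\|DF^{-n}\|\asymp D_{-n}$ for $n\ge0$.
\item Each full orbit has an \textbf{unstable curve}. It is horizontal and depends continuously on the orbit.
\end{itemize}

\head{Dense invariant manifolds.} Consider two properties.

\smallskip\noindent
(U): the unstable curves of some saddle orbit are dense in $\T$.\\
(S): the preimages of some repeller are dense in $\T$.

\begin{proposition}\label{basic}
A transitive $F\in\E^1$ with (U) and (S) is multi-chaotic.
\end{proposition}

\begin{proof}
We reduce to dense homoclinic points, as in \cite{DY}. Every disc contains a point with dense orbit. A short horizontal segment through that point has an iterate that crosses the local stable arc of the saddle. So every disc contains a stable arc of the saddle orbit, and by (U) it contains a transverse homoclinic point. The unstable set of the repeller orbit is open, and it is dense by transitivity. By (S), every disc contains a homoclinic point of this orbit too. The Birkhoff--Smale theorem and Marotto's theorem \cite{Ma} give saddles and repellers near these points.
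\end{proof}

\head{Thick horseshoes.} A \textbf{branch} of length $n$ is a map $T=F^n-v$ of the plane, with $v\in\mathcal Z$. It acts affinely on $\theta$, and branches can be composed. A \textbf{box} is a set $U\times Y$ in skew coordinates, where $U,Y$ are compact intervals, $|U|<1/10$, and the supremum of the oscillations of horizontal curves over $U$ is less than $|Y|/100$.

A \textbf{horseshoe} is a box together with finitely many branches $T_a$, $a\in\A$, such that the preimages $U_a$ of $U$ are disjoint and lie in the interior of $U$. It is \textbf{contracting}, with weights $\lambda_a>0$, if every fiber map of $T_a$ over $U_a$ sends $Y$ into its open middle third, with derivative in $(\lambda_a,\frac12)$ on $Y$. It is \textbf{expanding} if the inverses of these fiber maps do so. In either case it is \textbf{thick} if $\sum_a\lambda_a>1$. These are open conditions on $F$.

\begin{proposition}\label{blender}
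Let $2\le r\le\infty$. Let $\mathcal H\subset\E^r$ be the set of maps with a thick contracting horseshoe. Let $\mathcal O$ be the interior of the set of maps that satisfy (U) or are not transitive. Then $\mathcal H\setminus\mathcal O$ is shy. The same holds with ``expanding'' and (S).
\end{proposition}

Theorem \ref{main} is proved in Section \ref{s3}, using Proposition \ref{blender}, whose proof is in Section \ref{s4}. The remaining statements are proved in Section \ref{s5}.

\section{Proof of Theorem \ref{main}}\label{s3}

\head{Outline of the proof.} We first discard a shy set of degenerate maps. Every other map has a saddle and a repeller to which orbits can return in bounded time. For a transitive map, these returns produce thick horseshoes unless (U) and (S) already hold.

\begin{lemma}\label{dist}
For $F\in\E^2$ the following hold, with constants that are uniform near $F$.
\begin{enumerate}
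\item[(a)] $\big|\log \big(D_n(z)/D_n(z')\big)\big|\le C+C\sum_{k<n}|F^kz-F^kz'|$.
\item[(b)] If $z,z'$ lie on a horizontal arc whose $n$th image has bounded length, then $D_k(z)\asymp D_k(z')$ for $0\le k\le n$.
\item[(c)] There is $c_0>0$ such that, if a fiber arc $I\ni z$ satisfies $|I|\sum_{k=0}^nD_k(z)\le c_0$, then $D_k\asymp D_k(z)$ on $I$ for $0\le k\le n$. The same holds for $D_{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_k=|F^kz-F^kz'|$, and let $\delta_k$ be the Hilbert distance between the directions $E^c$ at these two points. Then $\delta_k\le\kappa\delta_{k+1}+Cd_k$ and $\delta_n\le C$. Hence $\sum_{k\le n}\delta_k\le C+C\sum_{k<n}d_k$. Since $\log D_1$ is a Lipschitz function of the point and of $E^c$, we get (a). In (b) the sum of the $d_k$ is geometric. For (c), use induction on $k$. If the distortion on $I$ is at most $e^{2C}$ before time $k$, then $\sum_{j<k} d_j=O(c_0)$. For small $c_0$, (a) gives the same bound at time $k$. The backward case is identical.
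\end{proof}

\head{Degenerate maps.} Let $S_0$ be the circle $\theta=0$, and let $f=F|S_0$. For $z\in S_0$, let $\gamma_z$ be the unstable curve of the orbit of $z$ that stays in $S_0$. Following $\gamma_z$ from $\theta=0$ to $\theta=1$ defines an orientation preserving homeomorphism $h$ of $S_0$. Call $F$ \textbf{degenerate} if $f$ and $h$ have a common invariant probability measure.

\begin{lemma}\label{deg}
The degenerate maps form a closed shy subset of $\E^r$.
\end{lemma}

\begin{proof}
The set is closed because $f$ and $h$ depend continuously on $F$.

Put $F_t=F+te$. At a periodic point with fiber multiplier $1$, the range of $DF_t^n-I$ is a line in the cone. The vector $\partial_tF_t^n=\sum_j DF_t^je$ is transverse to this line, since all its terms lie above it. So the solutions of $F_t^nz=z+v$ form a smooth curve in $(z,t)$-space, and the nonhyperbolic ones are critical points of $t$ on this curve. By Sard's theorem, maps with a nonhyperbolic periodic point form a shy set. We may therefore assume that $f$ has finitely many periodic points.

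It suffices to work near a given map. Choose a thin annulus containing the fiber $\theta=1/m$ of all nearby maps in its interior. Perturb to $F_\tau=F+\tau\psi e$, with $\psi\geq0$ smooth and supported in the annulus. This changes neither $S_0$, nor $f$, nor the arcs of the $\gamma_z$ from $S_0$ to the far side of the annulus. The point $h_\tau(z)$ is where $F_\tau(\gamma_z)$ meets $\theta=1$.

Suppose that $f$ is not minimal. Let $X$ be its set of periodic points or, if there are none, the set of endpoints of gaps of its minimal Cantor set. Then $X$ is countable, and degeneracy implies $h(X)\cap X\neq\emptyset$. Take $\psi>0$ on all the fibers in question. Each $h_\tau(z)$ increases strictly with $\tau$, so only countably many $\tau$ are degenerate.

Suppose that $f$ is minimal. If $F$ is degenerate, then $h$ is a rotation in the coordinate that makes $f$ a rotation. Take $\psi$ to vanish on one cross-section of the annulus and to be positive on another, away from its boundary. For $\tau\ne\tau'$, the maps $h_\tau$ and $h_{\tau'}$ agree at some point and differ at another. So at most one $\tau$ is degenerate.
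\end{proof}

\head{The invariance principle.} The space of full orbits of $F$ is a circle bundle over the solenoid of $\theta\mapsto m\theta$, and $F$ acts on it as a $C^1$ cocycle. Its stable holonomies are trivial. Its unstable holonomies slide points along unstable curves, and they are uniformly H\"older by domination.

Consider invariant probability measures that project to Haar measure. Such a measure is an \textbf{$s$-state} (a \textbf{$u$-state}) if its conditional measures on the fibers are almost everywhere invariant under the stable (unstable) holonomies. We use the following theorem \cite[Section 4]{AV}; see also \cite{Mal}.

\emph{If the fiber Lyapunov exponent is $\ge0$ almost everywhere, the measure is an $s$-state. If it is $\le0$ almost everywhere, the measure is a $u$-state. A measure that is both has continuous conditional measures, invariant under both holonomies.}

\begin{lemma}\label{return}
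For $F\in\E^1$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a continuous family $(\nu_\theta)$ of probability measures on the fibers, invariant under $F$ and under unstable holonomies. In particular $F$ is degenerate.
\item[(ii)] There are a saddle $P$ and a repeller $R$ with these properties.

(Rs) For each fiber arc $J$ around $P$ there is $L$ such that every arc of $\theta$-length $1/10$, in an unstable curve of the orbit of $P$, has a point that reaches $J$ within $L$ steps.

(Ru) For each neighborhood $V$ of $R$ there is $L$ such that every preimage of $R$, of any order, has a preimage of order at most $L$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. Take a minimal set $\hat Z$ among the nonempty compact invariant sets of full orbits that are saturated by unstable curves. It carries a $u$-state. To get one, lift Haar measure to a Borel section of $\hat Z$ that is holonomy invariant along the plaques $0\le\theta<1$, and take a limit of averages of its forward images. By the invariance principle, the exponent is negative on a set of positive measure.

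Pliss's lemma and Poincar\'e recurrence give a recurrent orbit in $\hat Z$, through a point $z$, with $D_k(z)\le\eta^k$ for all $k\ge0$ and some $\eta<1$. A branch corresponding to a close return fixes a fiber next to $z$. By uniform continuity of $D_1$, it contracts into itself an arc of that fiber of definite size, which meets the unstable curve of $z$. The fixed point in this arc is a saddle $P$, and its orbit belongs to $\hat Z$.

The orbits in $\hat Z$ whose unstable curves miss the stable set of the orbit of $P$ form a proper compact invariant saturated subset. It is empty by minimality. Compactness gives (Rs) for long arcs, and hence, after boundedly many iterates, for arcs of length $1/10$.

Next take a minimal set $Z\subset\T$ among the nonempty compact sets with $F^{-1}Z=Z$. Averaging the backward images of a section that depends only on $\theta$, we get an $s$-state on the orbits in $Z$. Its exponent is positive on a set of positive measure. As above, some inverse branch contracts a ball centered in $Z$ into itself. Its fixed point $R$ is a repeller and lies in $Z$. Let $Z'$ be the set of points of $Z$ outside the unstable set of the orbit of $R$. Then $Z'$ is compact and $F^{-1}Z'\subset Z'$. If $Z'$ were nonempty, $\bigcap_nF^{-n}Z'$ would contradict minimality. Compactness now gives (Ru).
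\end{proof}

The next lemma is the place where transitivity replaces quasiperiodicity.

\begin{lemma}\label{thick}
Let $F\in\E^2$ be transitive and nondegenerate. Then $F$ satisfies (U) or has a thick contracting horseshoe. Also, $F$ satisfies (S) or has a thick expanding horseshoe.
\end{lemma}

\begin{proof}
Take $P$ and $R$ from Lemma \ref{return}. Let $T_0$ be a branch fixing a lift of $P$, let $\mu<1$ be its fiber multiplier, and let $W$ be the unstable curve of $P$. Choose a small box $U\times Y$ centered at $P$. Let $J$ be the middle tenth of its fiber through $P$.

\head{Claim 1:} \emph{If $\sum_{k\ge0} D_k$ is bounded on the part of $W$ in the box, then (U) holds.}

By Lemma \ref{dist}(c), fiber arcs of a fixed small length centered on this part of $W$ shrink to zero under iteration. They fill an open set, which contains a point with dense orbit. That orbit is asymptotic to the iterates of $W$, so they are dense.

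\head{Claim 2:} \emph{Otherwise there is a thick contracting horseshoe.}

The sum is unbounded on a compact fundamental domain $W_0$ of $W\setminus\{P\}$ in the interior of the box. Fix a large $k_0$ and a small $\delta>0$. We can choose $z\in W_0$ and $n$ so that $\mathcal S=\sum_{k=k_0}^nD_k(z)$ is as large as we like. Choose $s$ with $\mu\delta<\mu^s\mathcal S\le\delta$.

For $k_0\le k\le n$, (Rs) gives a point of $F^kW$ at $\theta$-distance between $1$ and $1.1$ from $F^kz$, and a branch $T'_k$ of length at most $L$ that sends this point into $J$. Put
\[T_k=T_k'\circ F^k\circ T_0^s .\]
The preimage of $U$ under $T'_kF^k$ lies at distance between $0.9|m|^{-k}$ and $1.2|m|^{-k}$ from $\Phi(z)$. These intervals are therefore disjoint. As $k_0$ is large, they lie in a fixed compact subset of $U\setminus\{\Phi(P)\}$.

Take a fiber of the box over the preimage of $U$ under $T_k$. The map $T_0^s$ has derivative $\asymp\mu^s$ on it, and its image is an arc of length $\asymp\mu^s$ that meets $W$. Since $\mu^s\mathcal S\le\delta$, parts (b) and (c) of Lemma \ref{dist} apply to this arc up to time $k$. So the fiber derivative of $T_k$ is
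\[\asymp\mu^sD_k(z)\le\delta,\]
with constants independent of $z,n,k,s$ and $\delta$. The image of the fiber lies within $O(\delta)$ of the curve $T_kW$, which passes through $J$. For small $\delta$, the $T_k$ thus form a contracting horseshoe. Its total weight is at least $c\mu^s\mathcal S\ge c\mu\delta$.

This lower bound does not depend on $\mathcal S$. Repeat the construction with larger and larger $\mathcal S$. Families with sufficiently different $s$ have disjoint base intervals, and finitely many of them have total weight greater than $1$.

\head{Claim 3:} \emph{If $\sum_{k\geq0} D_{-k}$ is uniformly bounded along the backward orbits of $R$, then (S) holds.}

Let $z$ have a dense orbit, and let $F^kz$ be within $\epsilon$ of a lift $R'$ of $R$. Let $\gamma$ be the horizontal line through $z$. Join $F^kz$ to $R'$ by an arc of $F^k\gamma$ and a fiber arc, both of length $O(\epsilon)$. Their $k$th preimages have length $O(\epsilon)$, the second by Lemma \ref{dist}(c). So a preimage of $R$ lies within $O(\epsilon)$ of $z$. Such points $z$ are dense.

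\head{Claim 4:} \emph{Otherwise there is a thick expanding horseshoe.}

Let $p$ be the period of $R$ and $\mu^{-1}>1$ its fiber multiplier. Take a small box centered at $R$. The sums are unbounded along backward orbits $R,z_{-1},z_{-2},\dots$ that leave the orbit of $R$ within $p$ steps. Choose such an orbit and $n$ with $\mathcal S=\sum_{k=p}^nD_{-k}$ large, and choose $s$ as before.

For $p\le k\le n$, let $T_k^{-1}$ be the following inverse branch. It follows the orbit of $R$ for $sp$ steps, and then $z_{-1},\dots,z_{-k}$. It next takes a preimage other than $z_{-k-1}$. Finally it uses (Ru) to reach the middle tenth of the box.

Repeat the estimate of Claim 2, with the image under $T_k$ of the horizontal line through $T_k^{-1}R$ in place of $W$. The fiber derivative of $T_k^{-1}$ is $\asymp\mu^sD_{-k}$, and the image of $Y$ is in the middle third. Several families with different $s$ again have total weight $\mathcal S'>1$.

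It remains to obtain disjoint base intervals. For any two of these inverse branches, the backward orbits of $R$ part before either branch ends. Distinct preimages of a point lie in distinct fibers. Hence distinct compositions of the same total length are distinct inverse branches of one power of $\theta\mapsto m\theta$, and their base intervals are disjoint. The compositions of $j$ branches have total weight $(\mathcal S')^j$ and only $O(j)$ possible lengths. For large $j$, those of some single length form a thick horseshoe.
\end{proof}

\head{End of the proof.} Discard the degenerate maps and the two sets $\mathcal H\setminus\mathcal O$ of Proposition \ref{blender}. Each of the three sets is shy, and is relatively closed in an open set, so it is nowhere dense. By Lemma \ref{thick}, every remaining transitive map satisfies (U) and (S). It is multi-chaotic by Proposition \ref{basic}. \qed

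\section{Proof of Proposition \ref{blender}}\label{s4}

\head{Outline of the proof.} We treat the contracting and expanding cases together. Fix $F_0\in\mathcal H$. Let $\U\subset\E^r$ be a small $C^2$-ball about $F_0$, such that the horseshoe persists in a slightly larger ball. All constants depend only on $\U$ and the horseshoe.

We construct random smooth functions $\pi_n$, not depending on $F\in\U$, that tend uniformly to $0$ in $C^\infty$ and satisfy
\begin{equation}\label{goal}
\sup_{F\in\U}\Prob(F+\pi_ne\notin\mathcal O)\longrightarrow0 .
\end{equation}
Each $\pi_n$ has two parts. The first spreads out the small pieces of the horseshoe, and the second closes the gaps between them. Step 7 deduces shyness from \eqref{goal}.

\head{Step 1: A marker.} We need a place that orbits visit only at prescribed times. Replacing letters by words of a fixed length, assume that $\sum\lambda_a>2$. Delete one letter to get $\A'$. Then $\sum_{\A'}\lambda_a^d=1$ for some $d>1$. For a word $u$, let $U_u\subset U$ be the interval of points whose itinerary starts with $u$. These intervals do not depend on $F$.

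Let $H\subset\R/\mathbb Z$ be the forward orbit, under $\theta\mapsto m\theta$, of the Cantor set of itineraries in $\A'$. It is a finite union of affine copies of that set. So it is compact, and its Hausdorff dimension is smaller than that of the Cantor set of $\A$. Hence some $U_u$ misses $H$. Fix $a\in\A'$, and let $\theta_*$ have itinerary $uaaa\cdots$. Its orbit enters $H$, so $\theta_*$ is not periodic.

Choose $j$ with the following property. While an orbit follows a letter of $\A'$ that is succeeded by $j$ more letters of $\A'$, it is within $\frac12\operatorname{dist}(\theta_*,H)$ of $H$. Choose an open interval $\Omega$ about $\theta_*$, of smaller radius than this, that does not return to itself within the length of $u$ plus the maximal length of $j+1$ letters. The \textbf{marker} is $\mk=ua^s$, with $s$ so large that $U_*:=U_\mk\subset\Omega$.

Let $\omega$ be any word in $\A'$. An orbit with itinerary $\mk\omega\mk$ does not visit $\Omega$ strictly between the starts of the two markers. Indeed, at each such time it is near $H$, or it is too close in time to one of these starts.

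Fix distinct $a_1,a_2\in\A'$. A \textbf{block} is a branch with itinerary $\mk a_i\omega$. Its \textbf{domain} is $U_{\mk a_i\omega\mk}$, which it maps onto $U_*$.

Shrinking $\U$, choose open sets $\Omega_1,\Omega_2\subset\T$ as follows, for the coordinate $\theta$ of every $F\in\U$ and with room to spare. The set $\Omega_1$ contains the strip over $U_*$ and lies over $\Omega$. The set $\Omega_2$ contains the strip over $U_{\mk a_2}$ and lies over $\Omega\setminus U_{\mk a_1}$.

\head{Step 2: The random perturbation.} For large $n$ put
\[\lambda=e^{-n},\qquad\rho=\lambda^n,\qquad q=\lceil\sqrt n\,\rceil,\qquad\Lambda=e^{n^{1.3}}.\]
Let $j_0=q$ in the contracting case and $j_0=1$ in the expanding case. Put
\[\sigma_1=e^{-n^{1.1}},\quad A_1=e^{-n^{1.2}},\qquad\sigma_2=e^{-n^{1.6}},\quad A_2=\lambda^{n-j_0}e^{n^{1.1}}.\]
For $i=1,2$, take a maximal $\sigma_i$-separated set in $\T$ and keep its points in $\Omega_i$. Center at each of them a rescaled copy $\psi_\ell\geq0$ of a fixed smooth bump, equal to $1$ within distance $2\sigma_i$ and vanishing beyond $3\sigma_i$. Let
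\[\pi^{(i)}=\sum_\ell\xi_\ell\psi_\ell,\qquad \pi_n=\pi^{(1)}+\pi^{(2)},\]
where all the $\xi_\ell$ are independent, and those in $\pi^{(i)}$ are uniform in $[-A_i,A_i]$. Since $A_i\sigma_i^{-k}\to0$ for every $k$, we have $\pi_n\to0$ in $C^\infty$.

Now fix $F\in\U$. The \textbf{contraction} of a word is the maximum of the fiber derivative of its branch on the box, or of the inverse branch in the expanding case. By Lemma \ref{dist}(a), this derivative varies by a bounded factor over the box.

Take the words $\omega$ in $\A'$ whose contraction is at most $\lambda$ and which have no shorter prefix with this property. They have $\asymp n$ letters and contraction $\asymp\lambda$. The $d$th powers of their weights add up to $1$, so there are at least $\lambda^{-d}$ of them. Choose $n$ disjoint sets of them, each of size $N=\lfloor\lambda^{-d}/n\rfloor$. Then
\begin{equation}\label{fat}
N\lambda\ge e^{cn},\qquad N\le e^{O(n)}.
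\end{equation}
The blocks of \textbf{level} $j$ are the $\mk a_1\omega$ with $\omega$ in the $j$th set, except that we use $a_2$ at level $j_0$. A block has length $O(n)$. So its contraction remains $\asymp\lambda$ for all maps within $C^2$-distance $e^{-n^{1.1}}$ of $F$. These maps include all our perturbations.

For a block $a$, let $\phi_a=T_a$ in the contracting case and $\phi_a=T_a^{-1}$ in the expanding case. Let $\W$ be the set of \textbf{strings} $w=(w_1,\dots,w_n)$ with $w_j$ a block of level $j$. Put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. The \textbf{head} of $w$ is $(w_1,\dots,w_q)$. In both cases, $w_{j_0}$ is the block of the head that comes first in time.

The domains of distinct blocks are at least $e^{-O(n)}$ apart, and those of distinct heads at least $e^{-O(nq)}$ apart. Recall that $\Phi$ is H\"older in $z$ and in $F$. Together with Step 1, this gives the following.

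\head{Privacy.} \emph{Disjoint sets of variables of $\pi^{(1)}$ can be assigned to the blocks, so that an orbit following a block meets only bumps of $\pi^{(1)}$ assigned to it, and only at its first point. Once $\pi^{(1)}$ is fixed, disjoint sets of variables of $\pi^{(2)}$ can be assigned to the heads, so that an orbit following a string meets only bumps of $\pi^{(2)}$ assigned to its head, and only at the first point of $w_{j_0}$.}

\head{Step 3: Objects and tests.} In the contracting case, an \textbf{object} is a horizontal curve and a \textbf{test} is a point over $U_*$. In the expanding case the roles are exchanged. We apply $\phi_w$ to objects and $\phi_w^{-1}$ to tests. Let $\Delta(o,b)$ be the signed vertical distance of the object $o$ above the test $b$.

In the coordinates of $F_0$, let $B$ be the product of the middle two thirds of $Y$ with an interval that lies in the interior of $U_*$ and contains $U_{\mk a_1}\cup U_{\mk a_2}$ in its interior. Let $\Sigma$ be the fiber of $F_0$ through the center of $B$. For small $\U$, the set $B$ lies over $U_*$ for all our maps. All points that we compare lie well inside $B$, and curves are compared by their vertical distance in $B$.

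The \textbf{height} of a point is its $y$-coordinate. The height of a curve is that of its intersection with $\Sigma$. Let $o_t$ be the line $y=t$ in the contracting case, and the point of $\Sigma$ of height $t$ in the expanding case. Thus
\begin{equation}\label{height}
\phi_w^{-1}(b)\text{ has height }t\iff\Delta(\phi_w(o_t),b)=0.
\end{equation}

For $\bv=(v_1,\dots,v_k)\in\W^k$, put $\phi_\bv=\phi_{v_1}\circ\dots\circ\phi_{v_k}$. Let $b_\bv(t)$ be the test of height $t$ whose image under $\phi_\bv$ is a point of $\Sigma$ in the contracting case, and a horizontal line in the expanding case.

\head{Claim A:} \emph{There is $k$, independent of $n$, such that (1)--(3) hold for all maps within $C^2$-distance $e^{-n^{1.1}}$ of $F$, and (4) holds as well.
\begin{enumerate}
\item Let the test $b$ be near $\phi_w(o_t)$, and let $\Delta=\Delta(\phi_w(o_t),b)$. Then $\partial_t\Delta=\rho e^{O(n)}$. A perturbation $\xi\psi e$ that acts only at the first point $z$ of the block $w_j$ gives $\partial_\xi\Delta=\pm\psi(z)\lambda^je^{O(n)}$, with a sign that depends only on the case.
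\item As $t$ increases, $b_\bv(t)$ moves upward relative to any nearby object, at positive and bounded speed.
\item A test of height $t$ that has the form $\phi_\bv^{-1}(b)$ is within $\rho^3$ of $b_\bv(t)$.
\item Adding $\pi^{(2)}e$ to $F+\pi^{(1)}e$ moves $b_\bv(t)$ by less than $\rho$.
\end{enumerate}}

\begin{proof}
For (1), split the displacement into a fiber component and a component tangent to the relevant iterate of the curve. The second does not change $\Delta$ to first order. The first is comparable to the displacement, and it is multiplied by a factor $\asymp\lambda$ for each block that it passes.

For the rest, note that a string, and also the part of it outside the head, has length at least $cn^2$. Note also that $\|\pi^{(2)}\|_{C^1}\le\rho e^{O(n^{1.6})}$.

\emph{Contracting case.} The points $b_\bv(t)$ form the curve $\phi_\bv^{-1}\Sigma$, which is uniformly transverse to the cone. This gives (2). The two tests in (3) lie on $o_t$, and their images under $\phi_\bv$ are a bounded distance apart. So they are within $CK^{-ckn^2}$ of each other, which gives (3) for large $k$. A perturbation of size $\epsilon$ acting at time $j$ moves $b_\bv(t)$ along $o_t$ by $O(K^{-j}\epsilon)$. The function $\pi^{(2)}$ acts $k$ times, always with $j\ge cn^2$. This gives (4).

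\emph{Expanding case.} The curves $b_\bv(t)$ are integral curves of the slope field $s_\bv$ obtained by pushing forward the direction $(1,0)$ by $\phi_\bv^{-1}$. Along the backward orbits of points of $B$ we have $\|DF^{-j}\|\asymp D_{-j}\le C$. Since directions in the cone are contracted by $\kappa$ at each step, $s_\bv$ is uniformly Lipschitz on $B$. This gives (2). The slope of any curve $\phi_\bv^{-1}(b)$ differs from $s_\bv$ by $O(\kappa^{ckn^2})$, so Gronwall's inequality gives (3). Finally, $\pi^{(2)}$ does not act on the last $cn^2$ steps of an orbit ending at a given point of $B$, and it moves the earlier points by $O(\|\pi^{(2)}\|_{C^0})$. So it changes $s_\bv$ by $O(\kappa^{cn^2}\|\pi^{(2)}\|_{C^1})$, and Gronwall's inequality gives (4).
\end{proof}

\head{Step 4: The first perturbation.} Here the map is $F_1=F+\pi^{(1)}e$. Let $t_0$ be the midpoint of $Y$. Define $t_\bv(w)$ by
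\[\Delta\big(\phi_w(o_{t_0}),\,b_\bv(t_\bv(w))\big)=0.\]
It lies within $|Y|/100$ of the middle third of $Y$. Call $w$ \textbf{fresh} for $\bv$ if it shares no block with $v_1,\dots,v_k$. Call a pair of fresh strings \textbf{close} if $|t_\bv(w)-t_\bv(w')|\le2\rho$.

Suppose that the fresh strings $w,w'$ first differ at level $j$. Condition on all variables except those of the block $w_j$. By privacy, $t_\bv(w')$ is now fixed. By Claim A(1,2), the function $t=t_\bv(w)$ is monotone in each remaining variable, and $\sum_\ell|\partial t/\partial\xi_\ell|\ge\lambda^je^{-O(n)}$. There are $O(\sigma_1^{-2})$ variables. Integrating each term in its own variable, we get for any interval $I$
\[\lambda^je^{-O(n)}\Prob(t\in I)\le\sum_\ell\mathbb E\Big[1_I(t)\Big|\frac{\partial t}{\partial\xi_\ell}\Big|\Big]\le\frac{C|I|}{\sigma_1^2A_1}.\]
So the pair is close with probability at most $\rho\lambda^{-j}e^{2n^{1.2}}$.

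At most $N^{2n-j+1}$ pairs first differ at level $j$, and the number of diagonal pairs is at most $N^n=N^{2n}\rho(N\lambda)^{-n}$. By \eqref{fat} and Markov's inequality, each $\bv$ satisfies the following bounds with probability $1-o(1)$:
\begin{equation}\label{energy}
\begin{aligned}
\#\{\text{close pairs}\}&\le\Lambda\rho N^{2n},\\
\#\{\text{close pairs with equal heads}\}&\le\Lambda\rho N^{2n}(N\lambda)^{-q}.
\end{aligned}
\end{equation}
Hence, with probability $1-o(1)$, at least half of the $\bv\in\W^k$ have the property that all their permutations satisfy \eqref{energy}. Fix $\pi^{(1)}$ in this event.

Prune this symmetric family as follows. Whenever a $(k-1)$-tuple has fewer than $|\W|/4k$ completions in the family, delete all of them and all their permutations. At most $|\W|^k/4$ tuples are deleted in total. So a nonempty symmetric family $\G$ remains.

For $\bv\in\G$, let $\W(\bv)$ be the set of fresh $w$ such that
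\[\bv^w:=(v_2,\dots,v_k,w)\in\G.\]
At most a fraction $kn/N$ of all strings fail to be fresh, so $|\W(\bv)|\ge|\W|/5k$. Put $Q=\lceil\Lambda^3\rceil$. Let $L_\bv$ be the set of $t$ for which the strings $w\in\W(\bv)$ with $|t_\bv(w)-t|\le\rho$ have at least $Q$ different heads.

\head{Claim B:} \emph{$|L_\bv|\ge c/\Lambda$ for every $\bv\in\G$.}

\begin{proof}
For a head $i$, let $g_i(t)$ be the number of these strings with head $i$, divided by $2\rho|\W(\bv)|$. Put $g=\sum_i g_i$. By \eqref{fat} and \eqref{energy},
\[\int g=1,\qquad\int g^2\le C\Lambda,\qquad\int\sum_ig_i^2\le C\Lambda e^{-cn^{1.5}}.\]
Outside $L_\bv$ we have $g^2\le Q\sum_ig_i^2$. So the integral of $g$ over $Y\setminus L_\bv$ tends to $0$. Hence $\int_{L_\bv}g\ge\frac12$, and the Cauchy--Schwarz inequality proves the claim.
\end{proof}

\head{Step 5: The second perturbation.} The sets $L_\bv$ are now fixed, and the map is $F_1+\pi^{(2)}e$. Choose a $\rho^3$-dense set $L'_\bv$, of cardinality $O(\rho^{-3})$, in the $\rho$-neighborhood of $L_\bv$.

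\head{Claim C:} \emph{With probability $1-o(1)$, the following holds.}
\begin{itemize}
\item[$(*)$] \emph{For each $\bv\in\G$ and $t\in L'_\bv$ there is $w\in\W(\bv)$ such that the height of $\phi_w^{-1}(b_\bv(t))$ is at distance less than $\rho/2$ from $L_{\bv^w}$.}
\end{itemize}

\begin{proof}
Fix $\bv$ and $t$. Condition on the variables of the heads of $v_1,\dots,v_k$. This determines $b=b_\bv(t)$ in $B$. There are $Q$ fresh strings $w\in\W(\bv)$, with different heads, such that $|t_\bv(w)-t|\le2\rho$. For each of them put
\[\Delta_w(s)=\Delta(\phi_w(o_s),b),\qquad s\in Y.\]
By privacy, these $Q$ random functions are independent. If the variables of the head of $w$ are all zero, Claim A(1,2,4) gives $|\Delta_w(s)|\le\rho e^{O(n)}$.

Consider the point $z$ at which $\pi^{(2)}$ acts on the orbit that defines $\Delta_w(s)$. In the expanding case, $z=\phi_w(o_s)$. In the contracting case, $z$ is the intersection of the curve $\phi_{w_{q+1}}\cdots\phi_{w_n}(o_s)$ with the preimage, under the head, of the vertical line through $b$. In both cases $z$ moves by $O(A_2)$ as $s$ and the variables vary. This is far less than $\sigma_2$. So one bump $\psi_\ell$ equals $1$ at all these points, and only boundedly many others are nonzero there.

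With probability at least $c$, these others contribute at most $A_2/2$ in absolute value. Condition on such values. Since $A_2\lambda^{j_0}=\rho e^{n^{1.1}}$, Claim A(1) shows that $\Delta_w(s)$ changes sign as $\xi_\ell$ runs through $[-A_2,A_2]$. The zero $\xi_\ell(s)$ is monotone in $s$, and $|\xi_\ell'(s)|\ge A_2e^{-2n^{1.1}}$. By \eqref{height} and Claim B, the height of $\phi_w^{-1}(b)$ lies in $L_{\bv^w}$ with probability at least
\[c\,e^{-2n^{1.1}}|L_{\bv^w}|\ge\Lambda^{-2}.\]
All $Q$ strings fail with probability at most $(1-\Lambda^{-2})^Q\le e^{-\Lambda}$. There are only $e^{O(n^2)}$ pairs $(\bv,t)$, so the claim follows.
\end{proof}

\head{Step 6: Property $(*)$ implies membership in $\mathcal O$.} For fixed $n$, $\G$, $L_\bv$ and $L'_\bv$, property $(*)$ is an open condition on the map. So it suffices to prove (U), respectively (S), for a transitive map satisfying $(*)$ and Claim A(1--3).

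Call a test \textbf{good} if, for some $\bv\in\G$, it has the form $\phi_\bv^{-1}(b')$ and its height is within $\rho$ of $L_\bv$. By Claim A(2,3), a good test $b$ is within $C\rho^3$ of some $b_\bv(t)$ with $t\in L'_\bv$. Take $w$ from $(*)$. By Claim A(1) and \eqref{height}, the heights of $\phi_w^{-1}(b)$ and $\phi_w^{-1}(b_\bv(t))$ differ by at most $\rho^2e^{O(n)}<\rho/2$. Also
\[\phi_w^{-1}(b)=\phi_{\bv^w}^{-1}\big(\phi_{v_1}^{-1}b'\big).\]
So $\phi_w^{-1}(b)$ is again good. By induction, every good test meets $\phi(B)$ for arbitrarily long compositions $\phi$ of strings.

\emph{Contracting case.} Let $W$ be the unstable curve of the saddle in the box that is fixed by one of the letters. For a long composition $\phi$, the set $\phi(B)$ lies very close to $\phi(W)$. So every good point lies in the closure of the unstable set of this saddle orbit. The good points contain an open set. The closure is forward invariant, so by transitivity it is $\T$. This is (U).

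\emph{Expanding case.} Let $R$ be the repeller in the box that is fixed by one of the letters, and let $Z$ be the closure of its set of preimages. Then $F^{-1}Z\subset Z$. For a long composition $\phi$, the set $\phi(B)$ lies very close to $\phi(R)\in Z$. So every good curve meets $Z$ in the box.

Fix $\bv\in\G$ and $t\in L_\bv$, and let $V$ be a small neighborhood of $\phi_\bv(o_t)$. The map $\phi_\bv^{-1}$ sends each horizontal curve through a point of $V$ to a good curve. Hence each such curve meets $Z$ within bounded distance of that point. Let $z$ have a dense orbit. Apply this to the $j$th image of the horizontal line through $z$, at times $j$ when $F^jz\in V$. We find points of $Z$ within $CK^{-j}$ of $z$. So $Z$ contains all points with dense orbit, which gives (S).

This proves \eqref{goal}.

\head{Step 7: Shyness.} Let $\U'$ be the ball concentric with $\U$ of half the radius. Choose $n_j$ increasing so fast that the sum $\pi=\sum_j\pi_{n_j}$ of independent terms converges uniformly in $C^\infty$. Its law has compact support.

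Let $F=M+G$ be any $C^r$ map. Fix a large $j$ and condition on all terms except $\pi_{n_j}$. If $F+(\pi-\pi_{n_j})e\notin\U$, then $F+\pi e\notin\U'$. Otherwise \eqref{goal} applies. So the probability that $F+\pi e\in\U'\setminus\mathcal O$ is at most the left side of \eqref{goal} for $n=n_j$. Letting $j\to\infty$, we see that it is zero. Thus $\U'\setminus\mathcal O$ is shy. Countably many such balls cover $\mathcal H$. \qed

\section{Proofs of Theorem \ref{quasi}, Corollary \ref{generic} and Example B}\label{s5}

\head{Proof of Theorem \ref{quasi}.} A map conjugate to a skew rotation has no hyperbolic periodic point, so it is not multi-chaotic.

For the converse, let $\Gamma$ be the quasiperiodic curve. The set $\Phi(\Gamma)\subset\R/\mathbb Z$ is connected and invariant under a power of $\theta\mapsto m\theta$. So it is a point or the whole circle. In the second case $\Gamma\cap S_0$ would be a proper closed invariant subset of $\Gamma$. Hence $\Gamma$ is a fiber.

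The preimages of any point accumulate on $\Gamma$. Their closure therefore contains $\Gamma$ and all preimages of $\Gamma$, which are dense. So $F$ is transitive, and every repeller satisfies (S). The unstable curve of any saddle crosses $\Gamma$, and the iterates of the crossing point shadow every full orbit through $\Gamma$ that stays in the periodic cycle of $\Gamma$. The unstable curves of these orbits cover the torus. So every saddle satisfies (U).

If case (ii) of Lemma \ref{return} holds, then $F$ is multi-chaotic by Proposition \ref{basic}. In case (i), the measure on $\Gamma$ has full support and no atoms. By holonomy, the same holds for every $\nu_\theta$. Use as fiber coordinate the $\nu_\theta$-length measured from the closed curve $y=\beta\theta$. This conjugates $F$ to a skew rotation. \qed

\head{Proof of Corollary \ref{generic}.} Having a trapping region is an open property. By Theorem \ref{main} and Baire's theorem, it suffices to show the following. If $F$ has no trapping region and $V,V'$ are nonempty open sets, then some map arbitrarily near $F$ has an orbit from $V$ to $V'$. We push along the center, as in \cite{KKO,SW}.

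Fix points of $V$ and $V'$. For every $\epsilon>0$ they are joined by an $\epsilon$-pseudo-orbit, which we lift to $z_0,\dots,z_n$. Let $\gamma$ be the horizontal line through $z_0$. Put $F_s=F+se$ and $s_0=(1+\alpha)\epsilon$. By induction, $z_j$ lies between the curves $F_{-s_0}^j\gamma$ and $F_{s_0}^j\gamma$. So $z_n=F_s^nz$ for some $|s|\le s_0$ and $z\in\gamma$.

Both $(z_j)$ and $(F_s^jz)$ are $O(\epsilon)$-pseudo-orbits of $F$, and they end at the same point. Since $\Phi\circ F=m\Phi$, it follows that $\Phi(z)-\Phi(z_0)\to0$ as $\epsilon\to0$. Thus $z\in V$ for small $\epsilon$. \qed

\head{Proof of Example B.} For small $\epsilon$ the map lies in $\E^\infty$. It exchanges the two open annuli bounded by $y=0$ and $y=\frac12$. On either annulus, in the coordinate $u=\epsilon^{-1}\log|\tan\pi y|$, the map $F^2$ is
\[E(x,u)=(4x,\ u+g(x)),\qquad g(x)=\sin2\pi x-\sin4\pi x.\]
So there is no hyperbolic periodic point in the annuli. Since $g(1/3)=\sqrt3$, the point $(\frac13,0)$ is a repeller and $(\frac13,\frac12)$ is a saddle. Since $g$ is odd, every point with $4^nx\equiv-x\pmod 1$ is periodic. Such points are dense.

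It remains to show that $E$ is transitive. The odd function $H(x)=\sum_{k\ge1}g(4^{-k}x)$ satisfies
\[E^n\big(4^{-n}x,\,u+H(4^{-n}x)\big)=(x,\,u+H(x)).\]
A nonempty forward invariant open set contains some point $(0,u)$, and with each such point it contains the whole curve $(x,u+H(x))$, $x\in\R$. So it is dense, provided the group generated by $H(\mathbb Z)$ is dense in $\R$. With $s=4^{-n}$, this group contains
\[H(4^n+1)-2H(1)=H(1+s)-H(1)-H(s)=\big(H'(1)-H'(0)\big)s+o(s).\]
In $H'(1)-H'(0)=\sum_k4^{-k}\big(g'(4^{-k})-g'(0)\big)$, the first term is $3\pi/2$ and the others total at most $2\pi/3$ in absolute value. So the group has arbitrarily small nonzero elements, and it is dense. \qed

\begin{thebibliography}{99}
\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, \emph{Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms}, arXiv:2504.01085.
\bibitem{AV} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. 181 (2010).
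\bibitem{BD} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).
\bibitem{CP} S. Crovisier and R. Potrie, \emph{Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, arXiv:2607.04496.
\bibitem{DY} S. Das and J. A. Yorke, \emph{Multi-chaos from quasiperiodicity}, arXiv:1512.03174.
\bibitem{Ho} A. J. Homburg, \emph{Circle diffeomorphisms forced by expanding circle maps}, arXiv:1108.1093.
\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{Kan} I. Kan, \emph{Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin}, Bull. Amer. Math. Soc. 31 (1994).
\bibitem{KKO} V. Kleptsyn, Yu. Kudryashov and A. Okunev, \emph{Classification of generic semigroup actions of circle diffeomorphisms}, arXiv:1804.00951.
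\bibitem{Mal} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, arXiv:1412.8618.
\bibitem{Ma} F. R. Marotto, \emph{Snap-back repellers imply chaos in $\R^n$}, J. Math. Anal. Appl. 63 (1978).
\bibitem{MS} C. G. Moreira and W. L. L. R. Silva, \emph{On the geometry of horseshoes in higher dimensions}, arXiv:1210.2623.
\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001).
\bibitem{Ok} A. Okunev, \emph{Milnor attractors of skew products with the fiber a circle}, arXiv:1508.02132.
\bibitem{STY} Y. Saiki, H. Takahasi and J. A. Yorke, \emph{Piecewise-linear maps with heterogeneous chaos}, arXiv:1811.01009.
\bibitem{Sch} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963).
\bibitem{SW} Y. Shi and X. Wang, \emph{$C^r$-chain closing lemma for certain partially hyperbolic diffeomorphisms}, arXiv:2210.15896.
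\bibitem{Ts} M. Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005).
\end{thebibliography}
\end{document}
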